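# A Vergleichsstellensatz for all commutative preordered semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz's Vergleichsstellensätze describe the catalytic and asymptotic orders of a preordered semiring $S$ through monotone homomorphisms and derivations. They assume polynomial growth and strong conditions on the quotient $S/{\sim}$. We remove all of these assumptions by replacing homomorphisms with *places* and derivations with *relative derivations*. Examples show that both changes are necessary. We obtain an exact criterion for the catalytic order, a compact spectrum, a rate formula and an asymptotic theorem. This settles two problems left open by Fritz. We give applications to the multivariate convex and supermodular orders.

## 1. Known results

A *semiring* here has a commutative associative addition, a commutative associative multiplication that distributes over it, and a unit $1$. No zero is required. Fritz's zerosumfree semidomains are covered by deleting $0$. In any other commutative semiring, one may use any subset that contains $1$ and is closed under both operations.

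Preorders are assumed compatible with both operations, and $\sim$ is the equivalence relation generated by $\le$. An element $a$ *catalyses* $x\le y$ if $ax\le ay$. A pair $u_-\le u_+$ is *power universal* if $x\le y$ implies $yu_-^k\le xu_+^k$ for some $k$. An element $u$ is power universal if $(1,u)$ is.

Strassen's spectral theorem [S] was extended by Vrana [V1] and Fritz [F1], assuming $0\le1$. The strongest abstract results I know are those of Fritz [F2]. His *tests* are:

- monotone homomorphisms to $(\mathbb R_{>0},+,\cdot)$ or $(\mathbb R_{>0},\max,\cdot)$, with the usual or the opposite order, that are nondegenerate (do not factor through $S/{\sim}$);
- monotone additive derivations $D:S\to\mathbb R$ at degenerate real homomorphisms, with $D(u_+)-D(u_-)=1$.

He uses the following hypotheses.

- **(H0)** There is a power universal pair $(u_-,u_+)$.
- **(H1)** For every $a$ there are $b,b'$ and positive integers $n,n'$ with $a+b\sim n$ and $ab'\sim n'$.
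- **(H2)** The ring $\operatorname{Frac}(S/{\sim})\otimes\mathbb Z$ of formal differences is a finite product of fields.
- **(H3)** $u_-=1$ and $S/{\sim}\cong\mathbb R_{>0}^d$. This implies (H1) and (H2).

Let $x\sim y$. Under (H0)–(H2), strict inequality in all tests gives a catalyst [F2, Theorem 7.1].

Under (H0) and (H3), with $u=u_+$, weak inequality in all tests holds if and only if $x^n\le u^{\lfloor\varepsilon n\rfloor}y^n$ for every $\varepsilon>0$ and all large $n$. Strict inequality gives $u^kx^n\le u^ky^n$ for some $k$ and all large $n$, with $k=0$ if $y$ is power universal [F2, Theorem 8.6]. Under the same hypotheses, Haapasalo [H1] represented monotone divergences as barycentres of tests.

Theorem 8.6 is still the version used in recent work [H2, RHT, V2]. Fritz leaves open a general definition of the spectrum, and an asymptotic theorem as general as Theorem 7.1. **Theorems 1 and 2 below provide both, assuming none of (H0)–(H3).**

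## 2. New results

A *semifield* is a semiring whose multiplication is a group. Let $F=\operatorname{Frac}(S)$ be the semifield of fractions, with $x/a\le y/b$ if $xbc\le yac$ for some $c\in S$. Thus $x\le y$ holds in $F$ exactly when it has a catalyst in $S$.

A *mixture* of $x,y\in F$ is an element $(ax+by)/(a+b)$ with $a,b\in F$. A *kernel* is a multiplicative subgroup $G\subseteq F$ closed under mixtures. The quotient $F/G$ is then a semifield. Let $\langle u\rangle$ be the smallest order-convex kernel containing $u$. If $u\ge1$, then
$$\langle u\rangle=\{z: u^{-k}\le z\le u^k\text{ for some }k\}.$$

A **place** is a map $\phi:F\to[0,\infty]$ with $\phi(1)=1$, $\phi(a^{-1})=\phi(a)^{-1}$, and $\phi(ab)=\phi(a)\phi(b)$ unless $\{\phi(a),\phi(b)\}=\{0,\infty\}$, which is of one of two types:

- *real*: $\phi(a+b)=\phi(a)+\phi(b)$ for all $a,b$;
- *tropical*: $\phi(a+b)=\max(\phi(a),\phi(b))$ for all $a,b$.

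A **test functional** on a kernel $G$ is a group homomorphism $\nu:G\to(\mathbb R,+)$ of one of two kinds.

- *Logarithmic:* $\nu=c\log\phi|_G$, for some $c\in\mathbb R$ and a place $\phi$ with $\phi(G)\subseteq(0,\infty)$.
- A *relative derivation* at a real place $\phi$ with $\phi(G)=\{1\}$. This means that for all $x,y\in G$ and $a,b\in F$,
$$\nu\Big(\frac{ax+by}{a+b}\Big)=\phi\Big(\frac a{a+b}\Big)\nu(x)+\phi\Big(\frac b{a+b}\Big)\nu(y).\tag{1}$$

The **spectrum** $\Sigma(u)$ is the set of monotone test functionals on $\langle u\rangle$ with $\nu(u)=1$. It carries the topology of pointwise convergence.

**Theorem 1 (catalytic order).** *Let $S$ be any preordered semiring.*

*(a) For $x,y\in S$, there is $a\in S$ with $ax\le ay$ if and only if $\nu(y/x)\ge0$ for every monotone test functional $\nu$ on $\langle y/x\rangle$.*

*Now let $u\ge1$ be any element of $F$, and let $z\in\langle u\rangle$.*

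*(b) $\Sigma(u)$ is compact Hausdorff. We have $\nu(z)>0$ for all $\nu\in\Sigma(u)$ if and only if $u\le z^m$ for some $m\geq 1$. In that case $1\le z$.*

*(c) With $\min\emptyset=\infty$,*
$$\min_{\nu\in\Sigma(u)}\nu(z)=\sup\{p/q: p\in\mathbb Z,\ q\in\mathbb N_{>0},\ u^p\le z^q\}.$$

*(d) Every monotone group homomorphism $\lambda:\langle u\rangle\to\mathbb R$ with $\lambda(u)=1$ is the barycentre of a Radon probability measure on $\Sigma(u)$.*

For the asymptotic theorem, take **any** pair $u_-\le u_+$ in $S$ and put $u=u_+/u_-$. Write $a\asymp b$ if
$$au_-^k\le bu_+^k\quad\text{and}\quad bu_-^k\le au_+^k$$
in $S$ for some $k$, and hence for all larger $k$. This is an equivalence relation compatible with multiplication. It contains $\sim$ if the pair is power universal.

Call $M\subseteq S$ *cofinal* if every element of $S$ has a multiple that is $\asymp$ to an element of $M$. The set $M=S$ is always cofinal. Under (H0), the positive integers are cofinal if (H1) holds, and $\{1\}$ is cofinal if $S/{\sim}$ is any semifield.

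**Theorem 2 (asymptotic order).** *Let $S$ be any preordered semiring, let $M$ be cofinal, and let $x\asymp y$. Inequalities between elements of $S$ below hold in $S$ itself.*

*(a) We have $\nu(y/x)\ge0$ for all $\nu\in\Sigma(u)$ if and only if for every $\varepsilon>0$ there is $c\in M$ with*
$$c\,u_-^{\lfloor\varepsilon n\rfloor}x^n\le c\,u_+^{\lfloor\varepsilon n\rfloor}y^n\quad\text{for all large }n.$$

*Now suppose that $\nu(y/x)>0$ for all $\nu\in\Sigma(u)$.*

*(b) There are $c\in M$ and $k$ such that $c(u_-u_+)^kx^n\le c(u_-u_+)^ky^n$ for all large $n$. For large $n$, the element $c(u_-u_+)^k\sum_{j=0}^nx^jy^{n-j}$ catalyses $x\le y$.*

*(c) Suppose that for every $a\in S$ there are $l$ and $b\asymp b'$ with $x^l\le ab$ and $ab'\le y^l$. Then $x^n\le y^n$ for all large $n$. This hypothesis holds if $u_-=1$, $M=\{1\}$, $x\asymp1$, and $u$ is below a power of $y$.*

The key step is a classification of test functionals. Call a homomorphism $\nu:G\to\mathbb R$ *internal* if its value on every mixture of $x,y\in G$ lies weakly between $\nu(x)$ and $\nu(y)$.

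**Theorem 3.** *A nonzero homomorphism $\nu:G\to\mathbb R$ on any kernel of any semifield is a test functional if and only if it is internal.*

The proofs of Theorems 1–3 do not rely on any earlier Vergleichsstellensatz.

## 3. Two lemmas

The first lemma is Fritz's extension theorem [F1, Theorem 6.6]. We give a short proof, using his method of adjoining an inequality.

**Lemma 4.** *If $z\not\le1$ in a preordered semifield $F$, the preorder has a total extension in which $z>1$.*

*Proof.* By Zorn's lemma, assume that $\le$ is maximal subject to $z\not\le1$.

For $c\in F$, write $x\le_cy$ if $x\le p(1)$ and $p(c)\le y$ for some polynomial $p$, meaning a nonempty finite sum of monomials with coefficients in $F$. This relation contains $\le$, is compatible with both operations, and satisfies $1\le_cc$. It is transitive, because successive witnesses $p,q$ combine to the witness $pq/q(1)$.

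Suppose that $c$ is incomparable with $1$. Maximality gives $p=\sum r_i\xi^i$ and $q=\sum s_j\xi^j$ with
$$z\le p(1),\qquad p(c)\le1,\qquad z\le q(1),\qquad q(c^{-1})\le1.$$
Neither polynomial is constant, since $z\not\le1$. Put
$$\alpha=\sum_{i\ge1}r_i(1+c+\dots+c^{i-1}),\qquad \beta=\sum_{j\ge1}s_j(c^{-1}+\dots+c^{-j}).$$
As integer Laurent polynomials in the symbols $c,r_i,s_j$, we have $p(c)-p(1)=(c-1)\alpha$ and $q(1)-q(c^{-1})=(c-1)\beta$. Hence
$$\beta p(1)+\alpha q(1)=\beta p(c)+\alpha q(c^{-1}).$$
Both sides are subtraction-free, so this identity holds in $F$. It gives $(\alpha+\beta)z\le\alpha+\beta$, a contradiction. ∎

The second lemma is Fritz's *ambient preorder* [F2, §6], with his proof.

**Lemma 5.** *For any element $u$ of a preordered semifield, the relation*
$$a\preceq b\iff au+b\le a+bu$$
*is a preorder compatible with both operations.*

*Proof.* Only transitivity needs checking. If $a\preceq b\preceq c$, then
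$$(a+b)(au+c)\le(a+c)(au+b)\le(a+c)(a+bu)\le(a+b)(a+cu).$$
The outer steps follow by expanding and using $a(bu+c)\le a(b+cu)$. Now divide by $a+b$. ∎

We also use a standard construction. In a totally preordered abelian group with $v>1$, put
$$\ell_v(a)=\inf\{p/q:q\ge1,\ a^q\le v^p\}=\sup\{p/q:q\geq1,\ v^p\le a^q\}\in[-\infty,\infty].$$
This map is monotone, with $\ell_v(v)=1$ and $\ell_v(a^{-1})=-\ell_v(a)$. It satisfies $\ell_v(ab)=\ell_v(a)+\ell_v(b)$ whenever the right side is defined.

## 4. Proof of Theorem 3

If $\alpha+\beta=1$ in $F$, a real place has $\phi(\alpha)+\phi(\beta)=1$, and a tropical place has $\max(\phi(\alpha),\phi(\beta))=1$. So test functionals are internal.

Conversely, let $\nu$ be internal. After rescaling, choose $u\in G$ with $\nu(u)=1$. The group $\ker\nu$ is a kernel, and places of $F/\ker\nu$ pull back to $F$. We may therefore assume that $\nu$ is injective.

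In this section, order $F$ by
$$a\le b\iff b/a\in G\text{ and }\nu(b/a)\ge0.$$
This partial order is total on each coset of $G$. It is compatible with addition because $(b+c)/(a+c)$ is a mixture of $b/a$ and $1$.

Let $\preceq$ be the preorder of Lemma 5. It is total on all of $F$, since $au+b$ and $a+bu$ both lie in $(a+b)G$. Also $a\preceq a+b$, since $b\le bu$.

### Case 1: $1+v=2$ for some $v\in G\setminus\{1\}$

Replacing $(\nu,u)$ by $(-\nu,u^{-1})$ if necessary, assume that $v<1$. We have
$$2+v^2=1+v(1+v)=1+2v=3.$$
Hence $2+2v^2=3+v^2=4$, so $1+v^2=2$. Iterating gives $1+v^{2^k}=2$ for all $k$.

Every $x\le1$ in $G$ lies above some $v^{2^k}$, so $1+x=2$. Thus
$$x+y=2\max(x,y)\qquad(x,y\in G).$$
For $x<y$ in $G$, this gives $xu+y<2yu=x+yu$. So $\preceq$ agrees with $\le$ on $G$.

From $2u=u+1$ we get $2u+1=2+u$, and hence $2\preceq1$. Therefore $a\preceq b$ implies
$$b\preceq a+b\preceq2b\preceq b.$$
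Form $\ell_u$ with respect to $\preceq$. Then $\phi=\exp\ell_u$ is a tropical place, and $\log\phi=\nu$ on $G$.

### Case 2: there is no such $v$

Now
$$x<\frac{x+y}2<y\qquad\text{whenever }x<y\text{ in }G.\tag{2}$$
In particular, $\nu(G)$ has no least positive element, so it is dense in $\mathbb R$. Below, $\lambda\in[0,1]$ is rational, and *affine* means preserving rational convex combinations.

**Step 1: for $x,y\in G$, we have $\nu((1-\lambda)y+\lambda x)\to\nu(y)$ as $\lambda\downarrow0$.**

Dividing by $y$ and possibly reversing the order, assume that $y=1<x$. The elements $x_\lambda=(1-\lambda)+\lambda x\ge1$ are nondecreasing in $\lambda$. If the claim fails, density gives $w\in G$ with $1<w\le x_\lambda$ for all $\lambda>0$. Then
$$\frac{x_{\lambda/2}}{x_\lambda}=\frac{1+x_\lambda^{-1}}2\le\frac{1+w^{-1}}2<1.$$
This forces $\nu(x_{2^{-n}})\to-\infty$, which is impossible.

**Step 2: an affine coordinate on $G$.** We follow the classical construction of expected utility [HM].

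Fix $p<q$ in $G$ and put $g_\lambda=(1-\lambda)p+\lambda q$. This is nondecreasing in $\lambda$. By (2) it is strictly increasing on dyadic $\lambda$, and hence on all rational $\lambda$. For $p\le x\le q$, define
$$U_{p,q}(x)=\inf\{\lambda:x\le g_\lambda\}=\sup\{\lambda:g_\lambda\le x\}.$$
Sandwiching elements between the $g_\lambda$ shows that $U_{p,q}$ is affine. It also shows that every nondecreasing affine function $f$ on $[p,q]$ equals $f(p)+(f(q)-f(p))U_{p,q}$.

If $p\le x<y\le q$, Step 1 gives $(1-\lambda)x+\lambda q\le(1-\lambda)y+\lambda p$ for some small $\lambda>0$. Applying $U_{p,q}$ gives $U_{p,q}(x)<U_{p,q}(y)$.

Normalise these functions on the intervals $[u^{-k},u^k]$ to take the value $0$ at $1$ and the value $1$ at $u$. By uniqueness they glue to a strictly increasing affine function $U:G\to\mathbb R$. Every nondecreasing affine $f:G\to\mathbb R$ satisfies
$$f=f(1)+(f(u)-f(1))\,U.\tag{3}$$

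**Step 3: the place.** For positive rationals $r,s$, divide the inequality defining $r\preceq s$ by $r+s$ and apply $U$. This shows that $\preceq$ is the usual order on $\mathbb Q_{>0}$. Put
$$\phi(a)=\inf\{r\in\mathbb Q_{>0}:a\preceq r\}=\sup\{r\in\mathbb Q_{>0}:r\preceq a\}\in[0,\infty].$$
Adding, multiplying and inverting rational bounds shows that $\phi$ is a real place. For additivity when $\phi(b)=0$, one also uses $a\preceq a+b$.

Let $w(a)=U\big((au+1)/(a+1)\big)\in[0,1]$. If $a\preceq b$, then $(au+1)(b+1)\le(bu+1)(a+1)$, so $w(a)\le w(b)$. Since $w(r)=r/(r+1)$ for rational $r$, it follows that
$$w(a)=\frac1{1+\phi(a)^{-1}}=\phi\Big(\frac a{a+1}\Big).\tag{4}$$

For fixed $a,b\in F$, the function $f(x,y)=U((ax+by)/(a+b))$ on $G\times G$ is nondecreasing and jointly affine, with $f(1,1)=0$. Hence $f(x,y)=f(x,1)+f(1,y)$. By (3) and (4),
$$U\Big(\frac{ax+by}{a+b}\Big)=\phi\Big(\frac a{a+b}\Big)U(x)+\phi\Big(\frac b{a+b}\Big)U(y).\tag{5}$$

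**Step 4: multiplication.** Applying (3) to $x\mapsto U(xy)$ gives
$$U(xy)=U(y)+\chi(y)U(x),\qquad \chi(y):=U(uy)-U(y)>0.\tag{6}$$
The function $\chi$ is affine, with $\chi(1)=1$. Apply (6) to the product
$$\frac{yu+1}{y+1}\cdot\frac{y+1}2=\frac{yu+1}2.$$
The result is $\chi(y)=(\chi(y)+1)w(y)$. By (4), $\phi=\chi$ on $G$. In particular, $\phi(G)\subseteq(0,\infty)$.

Computing $U(uy)$ from (6) in both orders now gives
$$\phi(y)=1+(\phi(u)-1)U(y)\qquad(y\in G).$$
The only increasing homomorphism $G\to\mathbb R$ with value $1$ at $u$ is $\nu$. If $\phi(u)\ne1$, then $\log\phi/\log\phi(u)$ is such a homomorphism, so $\nu$ is logarithmic.

If $\phi(u)=1$, then $\phi=1$ on $G$, and $U$ is such a homomorphism by (6). Hence $\nu=U$, which is a relative derivation by (5). ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $\le'$ be a total extension of the preorder on $F$, and let $v>'1$. The set where $\ell_v$ is finite is an order-convex kernel, so it contains $\langle v\rangle$. Any two elements are $\le'$-comparable, and their mixtures lie between them. Hence $\ell_v$ is internal on $\langle v\rangle$. By Theorem 3,
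$$\ell_v|_{\langle v\rangle}\in\Sigma(v).\tag{7}$$

(a) Necessity is monotonicity. If there is no catalyst, Lemma 4 gives a total extension with $v=x/y>'1$. Then (7) gives a monotone test functional with value $-1$ at $y/x$.

(b) By Theorem 3, $\Sigma(u)$ is the set of monotone internal homomorphisms with $\nu(u)=1$. These are closed conditions in the compact space $\prod_{g\in\langle u\rangle}[-k_g,k_g]$, where $u^{-k_g}\le g\le u^{k_g}$. This proves compactness.

Suppose that $1\not\le z$, and choose a total extension with $z<'1$. Since $u^{-k}\le z$ for some $k$, we have $u>'1$. Then (7) gives $\nu\in\Sigma(u)$ with $\nu(z)\le0$. So strict positivity on $\Sigma(u)$ implies $1\le z$.

By compactness, strict positivity of $z$ implies that of $z^m/u$ for some $m$, and hence $u\le z^m$. Conversely, $u\le z^m$ gives $\nu(z)\ge1/m$.

(c) If $u^p\le z^q$, then $p/q\le\nu(z)$ for every $\nu$. If $p/q$ is less than the minimum, apply (b) to $z^qu^{-p}$.

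(d) We argue as in [MPST, H1]. Since $\lambda(u)=1$, we have $u\not\le1$, so $\Sigma(u)\neq\emptyset$ by (b). Define $\hat z\in C(\Sigma(u))$ by $\hat z(\nu)=\nu(z)$. Part (c), applied to $z$ and $z^{-1}$, gives $|\lambda(z)|\le\|\hat z\|_\infty$.

So $\hat z\mapsto\lambda(z)$ is well defined. It extends to the rational span of the $\hat z$, and then to the closure of that span, as a linear functional of norm one taking $1$ to $1$. Apply the Hahn–Banach and Riesz representation theorems. ∎

**Proof of Theorem 2.** A multiple of a catalyst is a catalyst. Also, if $a$ catalyses two inequalities, then it catalyses their product.

(a) Applying $\nu$ to the displayed inequality gives $\nu(y/x)\ge-\varepsilon$. This proves one direction.

For the other, choose $m>1/\varepsilon$. By Theorem 1(b), some $a$ catalyses $u_-x^m\le u_+y^m$. Passing to a multiple, assume that $a\asymp c\in M$. Let $k$ witness both $a\asymp c$ and $x\asymp y$.

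Write $n=jm+r$ with $0\le r<m$, and put $N=j+kr$. Then $au_-^Nx^n\le au_+^Ny^n$, so
$$cu_-^{N+2k}x^n\le au_+^ku_-^{N+k}x^n\le au_-^ku_+^{N+k}y^n\le cu_+^{N+2k}y^n.$$
For large $n$ we have $N+2k\le\lfloor\varepsilon n\rfloor$, and we multiply by a power of $u_-\le u_+$.

(b) By Theorem 1(b), there are $m$ and $a$ such that $a$ catalyses both $x\le y$ and $u_+x^m\le u_-y^m$. Again assume that $a\asymp c\in M$, with exponent $k$. For $n\ge2km$,
$$c(u_-u_+)^kx^n\le au_+^{2k}x^n\le au_-^{2k}y^n\le c(u_-u_+)^ky^n.$$
The products of $\sum_{j=0}^nx^jy^{n-j}$ with $x$ and with $y$ differ only in the terms $x^{n+1}$ and $y^{n+1}$. This gives the stated catalyst, as in [F2].

(c) Take $a,m$ as in (b) and apply the hypothesis to $au_-$. We obtain
$$x^l\le au_-b,\qquad au_-b'\le y^l,\qquad bu_-^k\le b'u_+^k$$
for some $k\ge1$. Then
$$au_-^kbx^{km}\le au_+^kb'x^{km}\le au_-^kb'y^{km}.$$
So $A=(au_-)^k$ catalyses both $bx^{km}\le b'y^{km}$ and $x\le y$. For $n\ge k^2m$,
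$$x^{kl+n}\le Ab^kx^n\le A(b')^ky^n\le y^{kl+n}.$$

For the last assertion, given $a$, choose $b'$ with $ab'\asymp1$. Then $1\le ab'u^k$ and $ab'\le u^k\le y^l$ for suitable $k,l$. Take $b=b'u^kx^l$. ∎

## 6. Comparison with Fritz's theorems

Under (H0), the kernel $\langle u\rangle$ consists exactly of the fractions $y/x$ with $x\sim y$. Indeed, $b/a\le u^k$ gives $cbu_-^k\le cau_+^k\sim cau_-^k$ for some $c$. The converse follows from power universality. Thus $F/\langle u\rangle=\operatorname{Frac}(S/{\sim})$.

**Proposition 6.** *Assume (H0) and (H1). Let $\nu\in\Sigma(u)$, with associated place $\phi$.*

*(i) $\phi$ takes values in $(0,\infty)$, so it is a homomorphism.*

*(ii) If $\nu$ is a relative derivation, then $L(b-a)=\phi(a)\nu(b/a)$ defines an additive map on the ideal $J=\{b-a:b/a\in\langle u\rangle\}$ of $R=F\otimes\mathbb Z$. It satisfies $L(rj)=\phi(r)L(j)$.*

*(iii) If (H2) also holds, $L$ extends to a $\phi$-derivation $D:R\to\mathbb R$. If $S$ is a real semialgebra, $D$ can be chosen $\mathbb R$-linear.*

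*Proof.* (i) For $a\in S$, the relation $a+b\sim n$ gives $\phi(a)\le\phi(a+b)<\infty$. The relation $ab'\sim n'$ then gives $\phi(a)>0$.

(ii) By (1), $\delta(a,b)=\phi(a)\nu(b/a)$ is additive in the pair $(a,b)$. It is antisymmetric and vanishes on the diagonal. If $b-a=b'-a'$ in $R$, then $b+a'+c=a+b'+c$ for some $c\in F$, so $\delta(a,b)+\delta(b',a')=0$. Thus $L$ is well defined and additive. The product rule is clear for $r\in F$ and extends additively.

(iii) As in [F2, §6], we use formal smoothness. Adjoin $\epsilon$ with $\epsilon^2=0$ and $r\epsilon=\phi(r)\epsilon$. Since $\phi(J)=0$, we can form the ring
$$E=(R\oplus\mathbb R\epsilon)/\{j-L(j)\epsilon:j\in J\}.$$
The surjection $E\to R/J=\operatorname{Frac}(S/{\sim})\otimes\mathbb Z$ has square-zero kernel $\mathbb R\epsilon$.

Field extensions in characteristic zero are formally smooth [M, Theorem 26.9]. So are their finite products, by lifting idempotents. Hence this surjection has a section $\sigma$ as $\mathbb Q$-algebras, or as $\mathbb R$-algebras in the semialgebra case. The formula $D(r)\epsilon=r-\sigma(r+J)$ defines the required derivation. ∎

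In (iii), we have $\nu(y/x)=(D(y)-D(x))/\phi(x)$ whenever $x\sim y$. So $D$ is monotone, and $D(u_+)>D(u_-)$. Conversely, each of Fritz's tests extends to $F$ and gives a point of $\Sigma(u)$ after normalisation.

Under (H0)–(H2), our spectral conditions are therefore exactly his. Theorems 1 and 2 contain his Theorems 7.1 and 8.6. They also show that **under the hypotheses of Theorem 7.1, his own tests characterise the asymptotic order in Theorem 2(a), with $c$ a positive integer.**

The following examples show that each new feature is needed.

**Places are necessary.** Let $S=K_{>0}$ for a non-Archimedean ordered field $K$. Put $x\le y$ if $x\le_Ky\le_Knx$ for some integer $n$. Then $2$ is power universal.

There is no real homomorphism on $S$, since it would preserve $\le_K$ and so be infinite on infinite elements. Monotone tropical homomorphisms send $2$ to $1$ and are therefore degenerate. So Fritz's tests are vacuous, although $2\le1$ has no catalyst. The standard-part place detects this.

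**Relative derivations are necessary, even under (H0) and (H1).** Let $S=\mathbb R_{\ge0}[s^{\pm1}]\setminus\{0\}$, viewed as measures on $\mathbb Z$ in the convex order. By Section 7.1, $u=(s+s^{-1})/2$ is power universal and (H1) holds. Take
$$x=4s+4s^{-1},\qquad y=s^2+6+s^{-2}.$$
Then $x\sim y$ and $y-x=s^{-2}(s-1)^4$. Every nondegenerate real or tropical test is strict. Every derivation at the mass homomorphism vanishes on $u$, so there are no derivation tests.

However, $ax$ and $ay$ are distinct measures with equal second moments, for every $a$. They are therefore never comparable in the convex order. The missing test is the variance, which is a relative derivation.

**The factor $c$ is necessary, even under (H0)–(H2).** On $\mathbb N[s]\setminus\{0\}$, put $p\le q$ if $p(1)=q(1)$ and either $p(1)\ge2$ or $\deg p\le\deg q$. Then $u=s$ is power universal and $S/{\sim}=\mathbb N_{>0}$.

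Since $2s\le2$, the spectrum is empty. But for $x=s$ and $y=1$, Theorem 2(a) and (b) both fail with $c=1$.

## 7. Two applications

Fritz [F3] treated first-order stochastic dominance of random walks. We treat the convex and supermodular orders.

In both applications, positive reals $r$ belong to $S$. Real places satisfy $\phi(r)=r$ and tropical places satisfy $\phi(r)=1$, because this holds for rational $r$ and $\phi(r)$ is nondecreasing in $r$.

### 7.1 Convex order in large samples

Write $X\le_{cx}Y$ if $\mathbb Ef(X)\le\mathbb Ef(Y)$ for every convex $f:\mathbb R^d\to\mathbb R$.

**Theorem 7.** *Let $X,Y$ be bounded random vectors in $\mathbb R^d$ with equal means. Suppose that for all $t\ne0$,*
$$\operatorname{Var}\langle t,X\rangle<\operatorname{Var}\langle t,Y\rangle,\qquad
\mathbb Ee^{\langle t,X\rangle}<\mathbb Ee^{\langle t,Y\rangle},\qquad
\operatorname{ess\,sup}\langle t,X\rangle<\operatorname{ess\,sup}\langle t,Y\rangle.$$
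*Then sums of independent copies satisfy $X_1+\dots+X_n\le_{cx}Y_1+\dots+Y_n$ for all large $n$. Conversely, this conclusion for one $n\geq1$ implies the weak inequalities.*

*Proof.* For the converse, test $\langle t,\cdot\rangle^2$ and $e^{\langle t,\cdot\rangle}$, and let $t$ tend to infinity along rays.

For the main claim, centre $X$ and $Y$, and call their laws $x$ and $y$. Let $S$ consist of the nonzero compactly supported finite positive measures, with convolution and the convex order. Call a centred probability measure *normalised*.

Fix a simplex $\Delta\supseteq[-1,1]^d$ with integer vertices. Let $u_h$ be the normalised measure on the vertices of $h\Delta$, and put $u=u_1$. Every normalised $a$ supported in $h\Delta$ satisfies $1\le a\le u_h$.

*Growth.* Let $a,b$ be normalised, with $\operatorname{Cov}b$ nonsingular. We claim that $a\le b^n$ for large $n$.

Let $A$ and $B$ have laws $a$ and $b^n$. Put $\psi(v)=v/(1+|v|)$ and $g(B)=\psi(B/\sqrt n)-\mathbb E\psi(B/\sqrt n)$. The matrix $C_n=\mathbb E[Bg(B)^{\mathsf T}]$ is symmetric. By the central limit theorem and uniform integrability, $C_n/\sqrt n$ has a positive definite limit.

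For large $n$, the function $1+\langle A,C_n^{-1}g(B)\rangle$ is therefore nonnegative. As a density with respect to the product law, it defines a coupling with $\mathbb E[B\mid A]=A$. Jensen's inequality proves the claim.

Every element of $S$ becomes normalised after multiplication by an invertible element $r\delta_v$. So $u$ and $y$ are power universal, and $a\sim b$ means equal mass and equal mean. In particular, (H1) holds and $\{1\}$ is cofinal. By Theorem 2(c), it remains to show that $\nu(x)<\nu(y)$ for every $\nu\in\Sigma(u)$.

*The spectrum.* First consider normalised $a$ with finite support in $\mathbb Q^d$. By Proposition 6(i), the place of $\nu$ is a homomorphism. So $\phi(\delta_v)=e^{\langle t,v\rangle}$ on $\mathbb Q^d$ for some $t$. If $\nu$ is logarithmic, then
$$\nu(a)=c\log\int e^{\langle t,v\rangle}\,da(v)\qquad\text{or}\qquad\nu(a)=c\max_{v\in\operatorname{supp}a}\langle t,v\rangle.\tag{8}$$
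Here $t\ne0$ and $c>0$, because $\nu(u)=1$.

If $\nu$ is a relative derivation, then $\phi(u)=1$ forces $t=0$. For $h=1/N$, the finitely supported signed measures on $h\mathbb Z^d$ form a Laurent polynomial ring. Let $\mathfrak m$ be its ideal of measures of mass zero. Then $\mathfrak m^2$ consists of the measures with zero mass and zero first moments. Second moments identify $\mathfrak m^2/\mathfrak m^3$ with the symmetric matrices.

The map $L$ of Proposition 6(ii) is defined and $\mathbb R$-linear on $\mathfrak m^2$, and it vanishes on $\mathfrak m^3$. Hence
$$\nu(a)=L(a-1)=\operatorname{tr}(Q\operatorname{Cov}a)\tag{9}$$
for a symmetric matrix $Q$. Passing to common refinements shows that $Q$ is independent of $h$. Monotonicity makes $Q$ positive semidefinite, and $\nu(u)=1$ makes it nonzero.

For arbitrary normalised $a$, round each coordinate randomly and without bias to a neighbouring point of $h\mathbb Z$. The resulting law $a^{(h)}$ satisfies $a\le a^{(h)}\le au_h$. Therefore
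$$\nu(a^{(h)})-\nu(u_h)\le\nu(a)\le\nu(a^{(h)}).$$
Letting $h\to0$ extends (8) and (9) to $a$. The three hypotheses now give $\nu(x)<\nu(y)$. ∎

The semiring used here violates (H2), although its subsemiring of centred measures satisfies (H3). In the next application (H1) fails, and places with infinite values occur.

### 7.2 The catalytic supermodular order

Let $d\ge2$. A function $f:\mathbb Z^d\to\mathbb R$ is *supermodular* if its mixed differences $\Delta_i\Delta_jf$ are nonnegative for all $i\ne j$. These functions define the order $\le_{sm}$.

Let $S=\mathbb R_{\ge0}[s_1^{\pm1},\dots,s_d^{\pm1}]\setminus\{0\}$, viewed as finitely supported measures with this order. In $F$, put
$$u_{ij}=\frac{1+s_is_j}{s_i+s_j}\ge1,\qquad u=\prod_{i<j}u_{ij}.$$

Let $T$ be the set of $t\in\mathbb R^d$ with at least two nonzero coordinates such that the products $t_it_j$, $i\ne j$, are all nonnegative or all nonpositive. For $t\in T$, either $e^{\langle t,\cdot\rangle}$ or its negative is supermodular. Writing $e^t=(e^{t_1},\dots,e^{t_d})$, we obtain a point of $\Sigma(u)$ given by
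$$\nu_t(z)=\frac{\log z(e^t)}{\log u(e^t)}.$$

**Theorem 8.** *Let $X,Y$ be finitely supported in $\mathbb Z^d$, with the same one-dimensional marginals and with generating functions $x,y$. Then*
$$\sup\{p/q:q\geq1,\ u^px^q\le y^q\text{ in }F\}=\inf_{t\in T}\nu_t(y/x).$$
*If this number is positive, there is an independent finitely supported $Z$ with $X+Z\le_{sm}Y+Z$. If it is negative, there is none.*

*Proof.* Let $H\subseteq\langle u\rangle$ be the smallest kernel containing all $u_{ij}$. By Theorem 1, it suffices to show that $y/x\in H$, and that every $\nu\in\Sigma(u)$ agrees on $H$ with a convex combination of limits of the $\nu_t$.

**Step 1: $y/x\in H$.** In $F/H$, fix $b$ and apply Lemma 5 with equality as the preorder and $b$ in place of $u$. It shows that $\{a:1+ab=a+b\}$ is a group. Applying this twice gives
$$1+s^{\alpha+\beta}=s^\alpha+s^\beta$$
whenever $\alpha,\beta\in\mathbb Z^d$ have disjoint supports. So, modulo $H$, two atoms of equal weight may exchange their $i$th coordinates.

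Perform this exchange in every term of
$$2x=\sum_{\alpha,\beta}x_\alpha x_\beta(s^\alpha+s^\beta).$$
The effect is to resample the $i$th coordinate independently. Doing this for every $i$ turns $x$ into the product of its marginals. The same holds for $y$, which proves the claim.

**Step 2: approximating places.** Let $\phi$ be a place and put $\ell(\alpha)=\log\phi(s^\alpha)$. On the subgroup $\Lambda\subseteq\mathbb Z^d$ where $\ell$ is finite, it equals $\langle t,\cdot\rangle$ for some $t\in\mathbb R^d$.

Take a finite set on which $\ell=+\infty$. No nontrivial nonnegative rational combination of its elements lies in $\mathbb Q\Lambda$. By Gordan's theorem of the alternative, some $w\perp\Lambda$ is positive on this set. Adding large multiples of such vectors to $t$ gives a sequence $t^{(n)}$ with
$$\langle t^{(n)},\alpha\rangle\to\ell(\alpha)\quad\text{for all }\alpha,$$
with equality on $\Lambda$.

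Every $z\in F$ has the form $\sum_\alpha\big(\sum_\beta r_{\alpha\beta}s^{\beta-\alpha}\big)^{-1}$. Therefore $z(e^{t^{(n)}})\to\phi(z)$ if $\phi$ is real, and $z(e^{nt^{(n)}})^{1/n}\to\phi(z)$ if $\phi$ is tropical.

Write $\ell_i=\log\phi(s_i)$. In the real and tropical cases respectively, passing to the limit gives
$$\tanh\frac{\log\phi(u_{ij})}2=\tanh\frac{\ell_i}2\tanh\frac{\ell_j}2,\qquad
\log\phi(u_{ij})=\operatorname{sgn}(\ell_i)\operatorname{sgn}(\ell_j)\min(|\ell_i|,|\ell_j|).$$
So $\log\phi(u_{ij})$ has the same sign as $t^{(n)}_it^{(n)}_j$ for large $n$.

Every $\nu\in\Sigma(u)$ has $\nu(u_{ij})\ge0$ and $\sum_{i<j}\nu(u_{ij})=1$. If $\nu$ is logarithmic, it follows that $t^{(n)}\in T$ for large $n$. Then $\nu$ is the limit of $\nu_{t^{(n)}}$ or of $\nu_{nt^{(n)}}$.

**Step 3: relative derivations.** Let $\nu$ be a relative derivation at $\phi$. All $\phi(u_{ij})$ equal $1$, so at most one $\ell_k$ is nonzero.

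Suppose that $\ell_k\ne0$ and $k\notin\{i,j\}$. With $A=s_i+s_j$ and $B=s_i+s_k$, we have the identity
$$s_kAu_{ij}+A+s_jB+Bu_{ik}=s_kA+Au_{ij}+s_jBu_{ik}+B.$$
Divide by $s_kA+A+s_jB+B$ and apply (1) repeatedly. The four weights are
$$\rho/2,\quad(1-\rho)/2,\quad1/4,\quad1/4,\qquad\text{where }\rho=\phi\Big(\frac{s_k}{s_k+1}\Big)\ne\frac12.$$
We obtain $(2\rho-1)\nu(u_{ij})=0$, and hence $\nu(u_{ij})=0$.

Thus, whenever $\nu(u_{ij})>0$, the vectors $t^{(n)}$ are supported in $\{i,j\}$. Perturb these two coordinates by $o(1)$ so that both are nonzero. The perturbed vectors lie in $T$, and the corresponding evaluations still converge to $\phi$.

Let $\nu^{ij}$ be a cluster point in $\Sigma(u)$ of the associated functionals $\nu_t$. Along the sequence, $\tau=\log u(e^t)$ tends to $0$. For bounded $p,q$ and $w\in[0,1]$,
$$\tau^{-1}\log\big(we^{\tau p}+(1-w)e^{\tau q}\big)=wp+(1-w)q+O(\tau).$$
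So $\nu^{ij}$ is a relative derivation at $\phi$. It equals $1$ on $u_{ij}$ and $0$ on the other generators of $H$.

Both $\nu$ and $\sum\nu(u_{ij})\nu^{ij}$ are relative derivations at $\phi$, and they agree on the generators of $H$. By (1), the set where they agree is a kernel. Hence they agree on $H$. ∎
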